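\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,fullpage}

\title{Analytic photon splitting width and a neutrino splitting constraint on Lorentz Invariance Violation for photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We calculate analytically the width of $\gamma\to3\gamma$ for photons with the dispersion relation $E^2=k^2+k^4/M_{LV}^2$. It is about 1100 times smaller than the value in use since 2019, so the limits based on that value must be halved. The strongest one, obtained by LHAASO from Cygnus X-3, becomes $8.6\times10^{16}$~GeV instead of $1.73\times10^{17}$~GeV. We then show that if the quartic term originates from superluminal electroweak gauge fields, loops pass at least $1.2\%$ of it to neutrinos, which split in turn. Under this hypothesis, an extragalactic origin of the neutrino KM3-230213A requires $M_{LV}>2.1\times10^{17}$~GeV at the lower end of its $90\%$ energy interval, and $M_{LV}>1.6\times10^{18}$~GeV at its median energy. Both values exceed even the uncorrected LHAASO limit.
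\end{abstract}

\section{Introduction}

Several approaches to quantum gravity suggest a violation of Lorentz invariance (LV) at a high mass scale; see \cite{Liberati} for a review. In an effective field theory with rotational and CPT symmetry, the first correction to the photon dispersion relation suppressed by this scale is quartic. We consider the superluminal sign,
\begin{equation}\label{disp}
E^2=k^2+\xi_\gamma k^4,\qquad \xi_\gamma\equiv M_{LV}^{-2}.
\end{equation}
Such a photon has an effective mass $m=E^2/M_{LV}$. It decays to $e^+e^-$ if $m>2m_e$, and it can split into three photons at any energy.

The splitting rate was estimated in \cite{Gelmini}. Astapov, Kirpichnikov and Satunin \cite{AKS} integrated it numerically and found
\begin{equation}\label{old}
\Gamma_{\gamma\to3\gamma}\simeq5\times10^{-14}\,\frac{E^{19}}{m_e^8M_{LV}^{10}} .
\end{equation}
From the Crab Nebula spectrum they deduced $M_{LV}>1.3\times10^{14}$~GeV. The same formula was later applied to the data of Tibet, HAWC and LHAASO \cite{later}. The present record comes from the spectrum of Cygnus X-3, which shows no cut-off below $3.05$~PeV \cite{LHAASO}:
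\begin{equation}\label{record}
M_{LV}>1.73\times10^{17}\ \mbox{GeV}\qquad(95\%\ \mbox{CL}).
\end{equation}

To go beyond the energies of observed photons one can use other particles, which inherit LV through loops \cite{loops}. The work closest to ours is by Gagnon and Moore \cite{GM}, who related this transfer to parton evolution and applied it to cosmic rays. Their result corresponds to $M_{LV}>2\times10^{21}$~GeV, provided the cosmic ray observed at $3\times10^{11}$~GeV was a single hadron. If this were established, their limit would supersede all others, ours included. However, the composition data favour nuclei at the highest energies \cite{Auger}. The limit scales as the square of the energy per nucleon, so for iron it falls to the range discussed here, and for heavier nuclei it is lower still.

We use instead the neutrino KM3-230213A \cite{KM3}. Superluminal neutrinos split, $\nu\to\nu\nu\bar\nu$ \cite{Mattingly,Carmona}, and this event has already been used to constrain LV in the neutrino sector \cite{KM3LV,nuLV,Carmona25}. To our knowledge it has not been used to constrain the photon scale in (\ref{disp}).

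We obtain two results. The first is an analytic expression for the photon splitting width, which replaces (\ref{old}). The second is a limit on $M_{LV}$ stronger than (\ref{record}), valid under a hypothesis on the electroweak origin of (\ref{disp}). Sec.~2 states this hypothesis and derives the induced neutrino dispersion relation. Both widths are calculated in Sec.~3 and compared with observations in Sec.~4. Sec.~5 discusses the scope of the results.

\section{The model}

\subsection{Lagrangian}

At low energies we use the model of \cite{AKS}, in which electrons are Lorentz invariant:
\begin{equation}\label{LQED}
\mathcal L=\tfrac12(\mathbf E^2-\mathbf B^2)-\tfrac12\xi_\gamma(\partial_i\mathbf B)^2+\bar\psi(i\gamma^\mu\mathcal D_\mu-m_e)\psi .
\end{equation}
The photon has two transverse polarizations with the standard normalization. For $m\ll m_e$ the electron loop reduces to the Euler--Heisenberg interaction. In terms of $\mathbf G_\pm=\mathbf E\pm i\mathbf B$ it reads
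\begin{align}
\mathcal L_{EH}&=\frac{2\alpha^2}{45m_e^4}\left[(\mathbf E^2-\mathbf B^2)^2+7(\mathbf E\cdot\mathbf B)^2\right]\notag\\
&=\frac{\alpha^2}{360m_e^4}\left[22\,\mathbf G_+^2\mathbf G_-^2-3(\mathbf G_+^2)^2-3(\mathbf G_-^2)^2\right].\label{EH}
\end{align}
The photon width depends on nothing else.

Since $M_{LV}$ is far above the weak scale, the LV term must descend from operators invariant under $SU(2)\times U(1)$. We take
\begin{equation}\label{LEW}
\mathcal L=\mathcal L_{SM}-\tfrac14\xi_1(\partial_kB_{ij})^2-\tfrac14\xi_2(\mathcal D_kW^a_{ij})^2,\qquad \xi_1\ge0,\quad\xi_2\ge0 .
\end{equation}
Our hypothesis is that (\ref{LEW}) holds at a renormalization scale $\Lambda$ of the order of the LV scale; we set $\Lambda=10^{17}$~GeV. Thus LV starts in the gauge fields, as in (\ref{LQED}), and neither field is subluminal. The ratio $\xi_1/\xi_2$ is arbitrary. At the weak scale $\xi_\gamma=\xi_1\cos^2\theta_W+\xi_2\sin^2\theta_W$. As is usual for limits on the quartic term, we set the renormalized LV terms of lower dimension to zero.

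\subsection{Induced dispersion relation for neutrinos}

Loops give every field $f$ a dispersion relation $E^2=p^2+m_f^2+\xi_fp^4$. We show that, in the leading logarithmic approximation, the physical coefficients obey
\begin{equation}\label{transfer}
\xi_\nu\ge0.012\,\xi_\gamma .
\end{equation}

We start from the observation of \cite{GM}. To first order in LV, the shift of $E^2$ is a forward matrix element in the Lorentz invariant theory. A term proportional to $p^4$ can come only from the spin-four part of a dimension-six operator, which has twist two. The coefficients therefore evolve with the scale $Q$ as
\begin{equation}\label{RG}
\frac{d\xi_f}{d\tau}=\sum_g\mathcal P_{fg}\,\xi_g,\qquad \tau=\ln\frac{\Lambda^2}{Q^2},
\end{equation}
where $\mathcal P_{fg}$ is the $x^3$ moment of the splitting function for $f\to g$ \cite{AP}.

Consider a matter field with Casimir $C$ under the $i$-th gauge group. In units of $C\alpha_i/2\pi$ the moments for fermions ($F$), scalars ($H$) and gauge bosons ($V$) are
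\begin{align}
\mathcal P_{FV}&=\int_0^1\!x^2[1+(1-x)^2]\,dx=\frac{11}{30},&
\mathcal P_{FF}&=\int_0^1\!(x^3-1)\frac{1+x^2}{1-x}\,dx=-\frac{157}{60},\notag\\
\mathcal P_{HV}&=\int_0^1\!2x^2(1-x)\,dx=\frac16,&
\mathcal P_{HH}&=\int_0^1\!(x^3-1)\frac{2x}{1-x}\,dx=-\frac{13}6 .\label{moments}
\end{align}
In units of $\alpha_i/2\pi$ one also has $\mathcal P_{VV}=-\frac{21}{10}C_A-\frac13\sum T_F-\frac16\sum T_H$, with sums over Weyl fermions and complex scalars. This equals $-41/12$ for hypercharge and $-377/60$ for $SU(2)$.

The off-diagonal entries of $\mathcal P$ are non-negative. Each row has a non-positive sum, because momentum is conserved and $x^3\le x$. Hence all $\xi_f$ stay non-negative, and their maximum cannot grow with $\tau$.

Dropping the non-negative matter terms in the equations for the gauge fields gives $\xi_i(Q)\ge y_i(Q)\,\xi_i(\Lambda)$, where
\begin{equation}
y_1=\frac{\alpha_1(Q)}{\alpha_1(\Lambda)},\qquad y_2=\left(\frac{\alpha_2(\Lambda)}{\alpha_2(Q)}\right)^{377/95}.
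\end{equation}
Here $\alpha_1=g'^2/4\pi$, $\alpha_2=g^2/4\pi$, and
\begin{equation}
\alpha_1^{-1}=98.4-\frac{41}{12\pi}\ln\frac Q{m_Z},\qquad \alpha_2^{-1}=29.6+\frac{19}{12\pi}\ln\frac Q{m_Z}.
\end{equation}
At $Q=m_Z$ we have $y_1=0.617$ and $y_2=0.159$.

Lepton Yukawa couplings are negligible, so the three lepton doublets have a common coefficient $\xi_\nu$. It satisfies
\begin{equation}
2\pi\frac{d\xi_\nu}{d\tau}=\frac{11}{120}(\alpha_1\xi_1+3\alpha_2\xi_2)-\frac{157}{240}(\alpha_1+3\alpha_2)\,\xi_\nu ,
\end{equation}
and for neutrinos it stops running at $m_Z$. Integration gives
\begin{equation}\label{xinu}
\xi_\nu\ge\frac{11}{410}\,\xi_1(\Lambda)\int_{0.617}^1S\,dy_1+\frac{33}{754}\,\xi_2(\Lambda)\int_{0.159}^1S\,dy_2,
\end{equation}
with the damping factor
\begin{equation}
S(Q)=\left(\frac{\alpha_1(m_Z)}{\alpha_1(Q)}\right)^{157/820}\left(\frac{\alpha_2(Q)}{\alpha_2(m_Z)}\right)^{471/380}.
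\end{equation}
Since (\ref{RG}) is linear, it is enough to check (\ref{transfer}) for two initial conditions.

\emph{Case $(\xi_1,\xi_2)=(0,1)$.} Here $S\ge S(\Lambda)=0.513$, so $\xi_\nu\ge0.018$. No coefficient exceeds 1, so $\xi_\gamma\le1$.

\emph{Case $(\xi_1,\xi_2)=(1,0)$.} Both factors of $S$ are positive, decreasing and convex functions of $y_1$, so $S$ is convex. Its mean is therefore at least its midpoint value $0.646$, and $\xi_\nu\ge0.00663$.

For the photon we note that the region where $\xi_1\le1$ and all other $\xi_f\le c_0\equiv22/157$ is invariant under (\ref{RG}). Indeed, when a matter coefficient reaches $c_0$, each gauge contribution to its derivative is non-positive by (\ref{moments}). The Yukawa terms and the equations for the non-Abelian fields do not contain $\xi_1$, so the row sum property applies to them. It follows that $2\pi\,d\xi_1/d\tau\le-\frac{41}{12}\alpha_1(\xi_1-c_0)$, and so $\xi_1(m_Z)\le0.617+0.383\,c_0<0.671$. With $\sin^2\theta_W=0.231$ this gives $\xi_\gamma(m_Z)<0.549$. The other light fields have coefficients at most $c_0$, so the running below $m_Z$ preserves this bound. Finally, $0.00663/0.549>0.012$, which establishes (\ref{transfer}).

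The same steps give $0.013$ for $\Lambda=10^{19}$~GeV and $0.0065$ for $\Lambda=10^{10}$~GeV.

\section{Decay widths}

The two splitting processes have the same kinematics. Let $m^2=\xi E^4$, where $\xi$ is $\xi_\gamma$ or $\xi_\nu$. We work in the preferred frame at leading order in $m/E$.

The final particle $j=1,2,3$ has longitudinal momentum $x_jE$ and transverse momentum $m\,x_jv_j$, where $v_j$ is a complex number. Its energy exceeds its longitudinal momentum by $(m^2/2E)(x_j|v_j|^2+\mu_j)$, with $\mu_j=x_j^3$. The conservation laws are
\begin{equation}\label{cons}
\sum_jx_j=1,\qquad\sum_jx_jv_j=0,\qquad\sum_jx_j|v_j|^2=\Delta\equiv1-\sum_j\mu_j .
\end{equation}
We treat the initial particle as an outgoing one with $x_0=\mu_0=-1$ and $v_0=0$. Below, $(a,b,c,d)$ is a permutation of $(0,1,2,3)$, and $(j,k,l)$ is a permutation of $(1,2,3)$. We define
\begin{gather}
v_{ab}=v_a-v_b,\qquad w_{ab}=x_ax_bv_{ab}^2,\qquad s_j=1-x_j,\qquad\rho_j=x_0x_j+x_kx_l,\notag\\
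r=x_1x_2x_3,\qquad D=s_1s_2s_3,\qquad t=1-D-r .
\end{gather}
Then $\Delta=3D$, $\sum s_j^2=2t$ and $\sum s_j^4=2t^2-8r$. The $x_a$ and the $\rho_j$ are, respectively, the roots of
\begin{equation}\label{roots}
x^4-tx^2+Dx-r,\qquad\qquad\rho^3+t\rho^2+4r\rho+4tr-D^2 .
\end{equation}

\subsection{Matrix elements}

\paragraph{Photons.} A wave with frequency $\omega$, momentum $k$ and circular polarization vector $\mathbf e_h$, $h=\pm$, has $\mathbf G_\pm=(\omega\pm hk)\,\mathbf e_h$ up to a common phase. For the leg $a$,
\begin{equation}
\omega+k\simeq2x_aE,\qquad\omega-k\simeq m^2\mu_a/2E .
\end{equation}
For a direction at the small complex angle $\theta=mv/E$ we may take
\begin{equation}
\mathbf e_+=\tfrac1{\sqrt2}\left(1-\theta^2/4,\ i+i\theta^2/4,\ -\theta\right),\qquad\mathbf e_-=\mathbf e_+^* .
\end{equation}
Then $\mathbf e_+^a\cdot\mathbf e_+^b=-(\theta_a-\theta_b)^2/4$ and $\mathbf e_+^a\cdot\mathbf e_-^b\simeq1$. The product $A_{ab}=\mathbf G_+^a\cdot\mathbf G_+^b/m^2$ is therefore
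\begin{equation}
A_{ab}^{++}=-w_{ab},\qquad A_{ab}^{+-}=x_a\mu_b,\qquad A_{ab}^{--}=0 .
\end{equation}
The product $\tilde A_{ab}=\mathbf G_-^a\cdot\mathbf G_-^b/m^2$ is obtained by reversing the helicities and conjugating. From (\ref{EH}),
\begin{equation}
\mathcal M=\frac{\alpha^2m^4}{45m_e^4}\,T,\qquad
T=11\!\!\sum_{6\ \rm pairs}\!\!A_{ab}\tilde A_{cd}-3\!\!\sum_{3\ \rm pairings}\!\!\left(A_{ab}A_{cd}+\tilde A_{ab}\tilde A_{cd}\right).
\end{equation}
Up to parity there are eight helicity configurations. One has all signs equal, four have a single minus sign (on the leg $d$), and three have two minus signs (on $c$ and $d$):
\begin{align}
T_{++++}&=-3\,(w_{01}w_{23}+w_{02}w_{13}+w_{03}w_{12}),\label{T1}\\
T_{+++-}&=\sum_{c\ne d}\kappa_c\,w_{ab},\qquad\kappa_c=3x_c\mu_d-11x_d\mu_c,\label{T2}\\
T_{++--}&=11\,w_{ab}\bar w_{cd}+11(x_a\mu_b+x_b\mu_a)(x_c\mu_d+x_d\mu_c)\notag\\
&\quad-6\,(x_ax_b\mu_c\mu_d+x_cx_d\mu_a\mu_b).\label{T3}
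\end{align}
When all $\mu_a$ vanish these are the familiar light-by-light amplitudes.

\paragraph{Neutrinos.} The exchange of a $Z$ boson gives $\mathcal L=-(G_F/\sqrt2)J^\mu J_\mu$, where $J$ is the conserved neutrino current summed over flavours. LV in the $Z$ propagator is suppressed by a further power of $m_Z^{-2}$. The LV operator contains covariant derivatives and so contributes to $J$. Such terms affect the rate at leading order \cite{BL}, and we fix them by current conservation.

We use light-cone components with $k_a^+=x_a$ and $k_a^-=m^2(x_a|v_a|^2+\mu_a)$, so that $p\cdot q=\frac12(p^+q^-+p^-q^+)-p_\perp q_\perp$. The spinors are the ordinary massless ones for the given three-momenta, proportional to $\sqrt{|x_a|}\,(1,v_a)$. The current built from them has $J^+_{ab}=2\sqrt{|x_ax_b|}$, and it is conserved when the $\mu_a$ are omitted. The LV vertex changes $J^+$ and $J_\perp$ by a negligible relative amount $O(\xi E^2)$. The condition $(k_a+k_b)\cdot J_{ab}=0$ then gives
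\begin{equation}
\delta J_{ab}^-=-m^2\,\frac{\mu_a+\mu_b}{x_a+x_b}\,J_{ab}^+=-m^2(x_a^2-x_ax_b+x_b^2)\,J_{ab}^+ .
\end{equation}
Let particle 3 be the antineutrino, and let the pair $(2,3)$ differ in flavour from the parent. The Fierz identity and $\sum_ax_a^2=2t$ give, up to a phase,
\begin{equation}\label{Mnu}
\mathcal M=\sqrt2\,G_F\,J_{01}\cdot J_{23}=2\sqrt{2r}\,G_Fm^2\left[\pm\bar v_{12}v_{03}-(2t-\rho_1)\right].
\end{equation}
The sign of the first term will drop out. For equal flavours one subtracts the same expression with $1\leftrightarrow2$. This doubles the first term and replaces $2t-\rho_1$ by $\rho_2-\rho_1$.

\subsection{Phase volume integration}

Introduce the Jacobi coordinates $z_1=\sqrt{x_3/s_3}\,v_3$ and $z_2=\sqrt{x_1x_2/s_3}\,v_{12}$. The constraints (\ref{cons}) then define the sphere $|z_1|^2+|z_2|^2=\Delta$, and the transverse measure is $m^4r\,d^4z$. Since $\int d^4z\,\delta(\Delta-|z|^2)=\pi^2\Delta$, the width is
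\begin{equation}\label{PS}
d\Gamma=\frac1{2E}\,\frac{m^2\Delta}{128\pi^3}\,\langle|\mathcal M|^2\rangle\,dx_1dx_2 ,
\end{equation}
times the factor for identical particles. The brackets denote the average over the sphere.

This average vanishes unless the degrees in $v$ and $\bar v$ are equal. If both equal $n$, it is $\Delta^n/(n+1)!$ times the average with the Gaussian weight $e^{-|z|^2}$. We denote the Gaussian average by $\langle\ \rangle_G$ and evaluate it by Wick's theorem. The contraction is $\langle v_j\bar v_k\rangle_G=\delta_{jk}/x_j-1$. For the differences $v_{ab}$ this is the same as using $\delta_{ab}/x_a$ for all four legs. With $W_j=w_{0j}w_{kl}$ we find
\begin{gather}
\langle|w_{ab}|^2\rangle_G=2(x_a+x_b)^2,\qquad\langle w_{ab}\bar w_{ac}\rangle_G=2x_bx_c,\qquad\langle v_{ab}\bar v_{cd}\rangle_G=0,\notag\\
\langle|W_j|\rangle_G=s_j^2,\qquad\langle|W_j|^2\rangle_G=4s_j^4,\qquad\langle W_j\bar W_k\rangle_G=4(s_j^2s_k^2-6r).\label{Wick}
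\end{gather}

\paragraph{Photons.} We average over the initial helicity and sum over the final ones. By parity the result is the sum $\mathcal H$ of $\langle|T|^2\rangle$ over the eight configurations (\ref{T1})--(\ref{T3}). The first configuration gives
\begin{equation}\label{H1}
\mathcal H_1=\tfrac65\,\Delta^4(t^2-9r).
\end{equation}
The next four give
\begin{equation}\label{H2a}
\mathcal H_2=\frac{\Delta^2}3\sum_d\Big[x_d\sum_{c\ne d}\kappa_c^2\,(2x_c+x_d)+\Big(\sum_{c\ne d}\kappa_cx_c\Big)^2\Big].
\end{equation}
Here $\kappa_c=x_cx_d(3x_d^2-11x_c^2)$. In terms of $P_n=\sum_ax_a^n$, the sum over $d$ equals
\[
-128P_{10}+57P_2P_8+260P_3P_7-121P_4P_6-132P_5^2+9P_2^2P_6+55P_2P_4^2 .
\]
By (\ref{roots}), $P_0=4$, $P_1=0$, $P_2=2t$, $P_3=-3D$, and $P_n=tP_{n-2}-DP_{n-3}+rP_{n-4}$. Therefore
\begin{equation}\label{H2}
\mathcal H_2=\tfrac13\Delta^2\left(534\,t^2D^2+2728\,rD^2-812\,t^3r-1968\,tr^2\right).
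\end{equation}
The last three amplitudes reduce to $11w_{0j}\bar w_{kl}-r(11t^2-56r-17\rho_j^2)$. The two terms do not interfere, by (\ref{Wick}). Using $\sum\rho_j^2=t^2-8r$ and $\sum\rho_j^4=t^4+32r^2-4tD^2$, we get
\begin{equation}\label{H3}
\mathcal H_3=\tfrac{121}{15}\Delta^4(t^2-4r)+r^2\left(278\,t^4+1200\,t^2r+3424\,r^2-1156\,tD^2\right).
\end{equation}
Including the factor $1/3!$, the energy distribution of the final photons is
\begin{equation}\label{dG}
\frac{d^2\Gamma_{\gamma\to3\gamma}}{dx_1dx_2}=\frac{\alpha^4m^{10}}{3110400\,\pi^3m_e^8E}\;\Delta\,\mathcal H,\qquad\mathcal H=\mathcal H_1+\mathcal H_2+\mathcal H_3 .
\end{equation}

This is a polynomial in $D$ and $r$. Put $x_3=x$, $x_1=(1-x)y$ and $u=y(1-y)$. Then $r=x(1-x)^2u$ and $D=(1-x)[x+(1-x)^2u]$, so each monomial integrates to a finite sum of Euler beta functions:
\begin{equation}\label{beta}
\int D^pr^q\,dx_1dx_2=\sum_{i=0}^p\binom pi\,\mathrm B(p+q-i+1,\,p+2q+2i+2)\,\mathrm B(q+i+1,\,q+i+1).
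\end{equation}
The seven terms of $D\mathcal H$ and their integrals are as follows.
\begin{center}
\begin{tabular}{l|r|r}
monomial & coefficient & $10^6\times$ integral\\\hline
$t^2D^5$ & $11763/5$ & $252.8773$\\
$rD^5$ & $23478/5$ & $11.61375$\\
$t^3rD^3$ & $-2436$ & $54.42773$\\
$tr^2D^3$ & $-7060$ & $2.849216$\\
$t^4r^2D$ & $278$ & $12.92897$\\
$t^2r^3D$ & $1200$ & $0.719596$\\
$r^4D$ & $3424$ & $0.044695$
\end{tabular}
\end{center}
They give $\int\Delta\mathcal H\,dx_1dx_2=3\times0.50136=1.5041$. The total width is
\begin{equation}\label{Gamma}
\boxed{\ \Gamma_{\gamma\to3\gamma}=\frac{1.5041\,\alpha^4}{3110400\,\pi^3}\,\frac{E^{19}}{m_e^8M_{LV}^{10}}=4.42\times10^{-17}\,\frac{E^{19}}{m_e^8M_{LV}^{10}}\ }
\end{equation}

Since (\ref{Gamma}) is smaller than (\ref{old}) by a factor of about 1130, we test the calculation against an independent result. Setting $\mu_1=\mu_2=\mu_3=0$ and $\Delta=1$ in (\ref{T1})--(\ref{T3}) describes a vector particle of mass $m$ decaying into three ordinary photons. In that case $\mathcal H_1$ keeps the form (\ref{H1}), while
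\[
\mathcal H_2=\tfrac{130}3\sum_jx_j^2s_j^2+6\sum_{j<k}x_j^2x_k^2,\qquad\mathcal H_3=\tfrac{121}{30}\sum_js_j^4 .
\]
The three integrals are $1/4$, $34/15$ and $121/60$, with sum $68/15$. Eq.~(\ref{dG}) then gives
\begin{equation}\label{dark}
\Gamma=\frac mE\cdot\frac{17\,\alpha^4m^9}{11664000\,\pi^3m_e^8}=1.33\times10^{-16}\,\frac{m^{10}}{m_e^8E}.
\end{equation}
This is exactly the known three-photon width of a dark photon at unit mixing \cite{dark}, with the time dilation factor $m/E$. Our width is one third of (\ref{dark}), in line with its smaller phase volume, whereas (\ref{old}) is 375 times larger than (\ref{dark}). We have not traced the discrepancy within the computer calculation of \cite{AKS}.

\paragraph{Neutrinos.} The two terms of (\ref{Mnu}) do not interfere, again by (\ref{Wick}). We add the two channels with different flavours and, with weight $1/2$, the channel with equal flavours:
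\begin{equation}
\sum\langle|\mathcal M|^2\rangle=8G_F^2m^4\left[\tfrac23s_3^2\Delta^2+2r(2t-\rho_1)^2+\tfrac12r(\rho_1-\rho_2)^2\right].
\end{equation}
After symmetrization in $x_1,x_2,x_3$, Eq.~(\ref{PS}) becomes
\begin{equation}\label{dGnu}
\frac{d^2\Gamma_\nu}{dx_1dx_2}=\frac{G_F^2m^6}{32\pi^3E}\left(12\,tD^3+35\,t^2rD-28\,r^2D\right).
\end{equation}
By (\ref{beta}), the three monomials integrate to $79/15015$, $61/55440$ and $1/18480$. Thus, for neutrinos and antineutrinos of any flavour,
\begin{equation}\label{Gnu}
\Gamma_\nu=0.1001\,\frac{G_F^2\,\xi_\nu^3E^{11}}{32\pi^3}.
\end{equation}
If the LV vertex is omitted, a channel with different flavours has the width $\frac{G_F^2m^6}{192\pi^3E}\int s_3^2\Delta^3dx_1dx_2$. This agrees with Eq.~(18) of \cite{Carmona}, whose model has no such vertex.

\section{The constraints from Cygnus X-3 and KM3-230213A}

\paragraph{Photon spectra.} The attenuation of a photon flux by splitting depends on $M_{LV}$ only through the width. Any limit derived from (\ref{old}) must therefore be divided by $1130^{1/10}=2.02$, with no change in its confidence level. The Crab limit of \cite{AKS} becomes $6.4\times10^{13}$~GeV. The Cygnus X-3 limit (\ref{record}) becomes
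\begin{equation}\label{corrected}
M_{LV}>8.6\times10^{16}\ \mbox{GeV}\qquad(95\%\ \mbox{CL}).
\end{equation}
At this value and $E=3.05$~PeV one has $m^2/m_e^2=0.045$, so the Euler--Heisenberg approximation holds.

\paragraph{The neutrino event.} From (\ref{Gnu}), the neutrino mean free path is
\begin{equation}\label{mfp}
\Gamma_\nu^{-1}=1.73\ \mbox{kpc}\,\left(\frac{\xi_\nu^{-1/2}}{10^{18}\,\mbox{GeV}}\right)^6\left(\frac E{72\,\mbox{PeV}}\right)^{-11}.
\end{equation}
A detected neutrino could itself be a splitting product. This regeneration was found to be unimportant in \cite{Carmona25}. We give a bound that holds for any source spectrum: the fraction $f$ of the emitted energy which, after a distance $L$, is carried by neutrinos above the energy $E$ satisfies
\begin{equation}\label{frac}
f\le\tfrac{10}9\,e^{-0.87\,\Gamma_\nu(E)L}.
\end{equation}

To see this, follow one line of the cascade, choosing the product $j$ with probability $x_j$ at each splitting. Let $X$ be the energy along this line, so that $f$ is the probability of $X\ge E$.

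We first bound the probability that a splitting leaves a fraction $x_j>10^{-1/11}$ in one product, that is, $s_j<s_*=0.1889$. We have $D\le s_j$, $r\le s_j^2/4$ and $t\le1$, so the bracket in (\ref{dGnu}) is at most $\frac{83}4s_j^3$. The area element is $s_j\,ds_j$. The probability is thus at most $3\cdot\frac{83}{20}s_*^5/0.1001<0.03$.

Now let $g(X)=1-0.1\,(E/X)^{11}$ for $X\ge E$, and $g=0$ otherwise. No energy loss increases $g$. For $X\ge E$, a step with $x\le10^{-1/11}$ lowers $g$ by at least $0.9\,(E/X)^{11}$. Such steps occur at a rate of at least $0.97\,\Gamma_\nu(E)(X/E)^{11}$. The mean value $\bar g$ therefore obeys $d\bar g/dL\le-0.87\,\Gamma_\nu(E)f$. Together with $0.9f\le\bar g\le f$, this gives (\ref{frac}). Redshift and other loss channels can only lower $\bar g$ further.

We adopt the criterion of the KM3NeT Collaboration \cite{KM3LV} that the neutrino travelled at most ten mean free paths. A longer path would mean $f<2\times10^{-4}$. Eq.~(\ref{mfp}) then gives $\xi_\nu^{-1/2}>1.96\times10^{18}$~GeV for $E=72$~PeV and $L=1$~Mpc. Combining this with (\ref{transfer}), we obtain
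\begin{equation}\label{main}
\boxed{\ M_{LV}>2.15\times10^{17}\ \mbox{GeV}\,\left(\frac E{72\,\mbox{PeV}}\right)^{11/6}\left(\frac L{1\,\mbox{Mpc}}\right)^{1/6}\ }
\end{equation}

The median energy of KM3-230213A is 220~PeV, with a $90\%$ interval from 72~PeV to 2.6~EeV, estimated for an $E^{-2}$ spectrum \cite{KM3}. The source is unknown. A Galactic origin is disfavoured \cite{Gal}, and following \cite{KM3LV} we take $L\ge1$~Mpc. The resulting lower limits on $M_{LV}$, in GeV and rounded down, are:
\begin{center}
\begin{tabular}{l|ccc}
 & $L=1$ Mpc & $L=10$ Mpc & $L=1$ Gpc\\\hline
$E=72$ PeV & $2.1\times10^{17}$ & $3.1\times10^{17}$ & $6.8\times10^{17}$\\
$E=220$ PeV & $1.6\times10^{18}$ & $2.4\times10^{18}$ & $5.2\times10^{18}$
\end{tabular}
\end{center}
The first entry combines the lowest energy, the shortest distance and the least favourable ratio $\xi_1/\xi_2$. It still exceeds the published limit (\ref{record}), and it is 2.5 times the corrected limit (\ref{corrected}). In the parametrization $c^{(6)}_{(I)00}=-\sqrt\pi/M_{LV}^2$ quoted in \cite{AKS}, it reads $c^{(6)}_{(I)00}>-4\times10^{-35}$~GeV$^{-2}$. At the median energy the gain over (\ref{corrected}) is a factor of about 20 to 60. Even at 72~PeV, any source farther than about 4~kpc gives a limit stronger than (\ref{corrected}).

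\section{Discussion}

We have obtained the energy distribution and the total width of photon splitting analytically. This result uses the same assumptions as \cite{AKS}, and it applies to every analysis based on (\ref{old}).

The limit (\ref{main}) needs more. It relies on the hypothesis (\ref{LEW}) and on the leading logarithmic approximation. Its dependence on $\Lambda$ is mild: lowering $\Lambda$ by seven orders of magnitude weakens it by about a quarter. Additional superluminal, flavour-universal terms for matter fields would only increase $\xi_\nu$, so the limit would still apply to the part of $\xi_\gamma$ generated by $\xi_1$ and $\xi_2$. It can be evaded if $\xi_1$ and $\xi_2$ have opposite signs, or if some matter fields are subluminal. In those cases we do not improve the numerical limit, and (\ref{corrected}) should be used.

The limit (\ref{main}) also rests on a single event. It uses the published energy interval and a survival criterion, and is not the outcome of a likelihood fit. Identification of the source would remove the uncertainty in $L$, and more energetic events would strengthen the limit quickly. A neutrino of 1~EeV from a distance of 1~Gpc would give $M_{LV}>8\times10^{19}$~GeV. The photon LV scale could thus be pushed above the Planck mass before any cosmogenic photon is detected.

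\end{document}
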